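\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[The Multi-Dimensional Jost--Pais Formula]{A Short Proof of the Multi-Dimensional\\ Jost--Pais Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

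\begin{abstract}
Gesztesy, Mitrea, and Zinchenko showed that the quotient of the Neumann and Dirichlet modified perturbation determinants of $-\Delta+V$ on an open set $\Om\subset\bbR^n$, $n\geq2$, can be computed on $\dOm$ from Dirichlet-to-Neumann maps. We give a short proof of their theorem, for the same complex-valued $L^p$-potentials and with the same correction term. The proof takes place in $H^1(\Om)$, and all trace ideal properties come from a single integral over the heat semigroup. It needs no $H^2$-regularity, no fractional Sobolev spaces, and no nontangential maximal functions. As a by-product, the formula holds on every Lipschitz domain with compact boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The formula studied here originates on the half-line. Let $V\in L^1((0,\infty))$ and factor it as
\begin{equation}\label{1.1}
V=uv,\qquad u=e^{i\arg V}|V|^{1/2},\quad v=|V|^{1/2}.
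\end{equation}
For $\Im z^{1/2}>0$, let $f_+(z,\cdot)$ be the solution of $-\psi''+V\psi=z\psi$ that behaves like $e^{iz^{1/2}x}$ at infinity, and let $R_0^D$, $R_0^N$ be the resolvents at $z$ of the Dirichlet and Neumann Laplacians. Jost and Pais \cite{JP51} found that $\det(I+uR_0^Dv)=f_+(z,0)$. The Neumann counterpart equals $f_+'(z,0)/(iz^{1/2})$ (see \cite[Sect.~1]{GMZ07}), so that
\begin{equation}\label{1.2}
\frac{\det(I+uR_0^Nv)}{\det(I+uR_0^Dv)}=\frac{m(z)}{m_0(z)},
\end{equation}
where $m(z)=f_+'(z,0)/f_+(z,0)$ and $m_0(z)=iz^{1/2}$ are the perturbed and free Weyl--Titchmarsh functions.

Gesztesy, Mitrea, and Zinchenko \cite{GMZ07} carried \eqref{1.2} over to open sets $\Om\subset\bbR^n$, with the Dirichlet-to-Neumann maps $M^D(z)$, $M_0^D(z)$ in the roles of $m(z)$, $m_0(z)$. To state their result, let $H_0^D$, $H_0^N$ be the Dirichlet and Neumann Laplacians in $L^2(\Om)$, let $H^D$ be the Dirichlet realization of $-\Delta+V$, and let $\ga_D$, $\ga_N$ be the Dirichlet and Neumann traces. We keep \eqref{1.1} and abbreviate
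\begin{equation}\label{1.3}
\begin{gathered}
R_0^D=(H_0^D-z)^{-1},\qquad R_0^N=(H_0^N-z)^{-1},\qquad R^D=(H^D-z)^{-1},\\
P=\big[\ga_D(H_0^N-\ol z)^{-1}\big]^*.
\end{gathered}
\end{equation}
Hypothesis \ref{h2.5} below asks that $\dOm$ be compact and Lipschitz, and that $V\in L^p(\Om)$ with $p>4/3$ for $n=2$ and $p>n/2$ for $n\geq3$.

\begin{theorem}\label{t1.1}
Assume Hypothesis \ref{h2.5}. Let $k\geq p$ be an integer and let $z\in\bbC$ lie outside $\si(H^D)\cup\si(H_0^D)\cup\si(H_0^N)$. Then $uR_0^Dv,\,uR_0^Nv\in\cB_p(L^2(\Om))$,
\begin{equation}\label{1.4}
M^D(z)M_0^D(z)^{-1}-I=-\ga_NR^DVP\in\cB_p(L^2(\dOm)),
\end{equation}
and
\begin{align}
\frac{\det_k(I+uR_0^Nv)}{\det_k(I+uR_0^Dv)}
&={\det}_k\big(I-\ga_NR^DVP\big)\,e^{\tr T_k(z)}\label{1.5}\\
&={\det}_k\big(M^D(z)M_0^D(z)^{-1}\big)\,e^{\tr T_k(z)}.\label{1.6}
\end{align}
The operator $T_k(z)\in\cB_1(L^2(\dOm))$ is given by \eqref{4.5}. For $k=2$ it equals
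\begin{equation}\label{1.7}
T_2(z)=\ga_NR_0^DVR^DVP.
\end{equation}
\end{theorem}

For $\Om$ of class $C^{1,r}$ with $1/2<r<1$, or convex, or Lipschitz with a uniform exterior ball condition, this is the main result of \cite{GMZ07} (Theorem 1.3 there, in the detailed form of Theorems 4.2 and 4.3). Our resolvents act on the dual of the form domain, so the products above are everywhere defined and no closures appear. Appendix \ref{sA} matches our operators with those of \cite{GMZ07}.

Formula \eqref{1.5} for $n=2,3$ and $V\in L^2(\Om)$ goes back to \cite{GLMZ05}. The later account \cite{GMZ08} treats $n=2,3$ by the method of \cite{GMZ07}, and \cite{GMZ10} treats nonlocal trace class interactions on Lipschitz domains. The simplest proof of the full theorem that we know of is that of \cite{GMZ07}, with its Baker--Campbell--Hausdorff argument replaced by the short one of Koutsonikos-Kouloumpis and Lesch \cite{KL22}. Compared with that proof, ours makes three savings.

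$(i)$ The $H^2$-regularity of both Laplacians, which rests on different theorems for the different classes of domains, is replaced by one Rellich inequality for the Dirichlet Laplacian. We prove it directly in Lemma \ref{l2.2}.

$(ii)$ Fractional powers, fractional Sobolev spaces and their trace theorems, and interpolation are replaced by the integral \eqref{2.9}.

$(iii)$ The $H^{3/2}$-theory of boundary value problems, based on nontangential maximal function estimates, is not needed. Neither is a preliminary construction of $M^D(z)$ for more regular potentials. Uniqueness of weak solutions gives both identities that we require (Lemma \ref{l3.1}).

The individual tools are known. The algebraic plan, namely to factor the difference of the two resolvents through the boundary and then commute the factors under the determinant, is that of \cite{GLMZ05}, \cite{GMZ07}. The unsymmetric factorization \eqref{2.11} is also theirs. Inequalities like Lemma \ref{l2.2} go back to Rellich and Ne\v{c}as (see \cite[Ch.~5]{Ne67}), and our proof borrows the one-sided translations that Savar\'e \cite{Sa98} used on Lipschitz domains. The $L^\infty$-bound for the heat semigroup is Nash's argument \cite{Na58}. Estimate \eqref{2.7} is a version of the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si05}, and deriving trace ideal bounds from heat kernel bounds is a familiar device (see \cite{Fr21} and its references). The proof of Lemma \ref{l4.1} is taken from \cite{KL22}. Our contribution is to show that these elementary tools suffice for the whole theorem.

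We close with notation. We write $(\phi,F)=\int\ol\phi F$, over $\Om$ or $\dOm$, whenever the integrand is integrable. An unmarked norm is an $L^2$-norm or an operator norm, and $\|w\|_{H^1}^2=\|\nabla w\|^2+\|w\|^2$. A function also denotes the maximal operator of multiplication by it. Duals consist of conjugate-linear functionals. The Schatten classes are denoted by $\cB_q$ and the modified Fredholm determinants by $\det_k$; our reference for both is \cite{Si05}. Constants $C,c>0$ may change from line to line.

\section{Dirichlet and Neumann Operators and Their Trace Ideal Properties}\label{s2}

This section contains all the analysis. We prove three bounds for the heat semigroups, integrate them to obtain resolvent bounds, and then introduce the potential.

\begin{hypothesis}\label{h2.1}
The set $\Om\subset\bbR^n$, $n\geq2$, is open, $\dOm$ is compact and nonempty, and near each boundary point $\Om$ coincides, after a rigid motion, with the region above the graph of a Lipschitz function.
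\end{hypothesis}

Unbounded sets are allowed. The Laplacians $H_0^D$ and $H_0^N$ are defined by the form $(\nabla\phi,\nabla w)$ on $H_0^1(\Om)$ and $H^1(\Om)$, respectively. We use four textbook facts.

(a) Restrictions of $C_0^\infty(\bbR^n)$-functions are dense in $H^1(\Om)$. The trace $\ga_D\colon H^1(\Om)\to L^2(\dOm)$ has kernel $H_0^1(\Om)$ and dense range, and
\begin{equation}\label{2.1}
\|\ga_Dw\|^2\leq C\|w\|\,\|w\|_{H^1}
\end{equation}
(see \cite[Ch.~3]{Mc00}, \cite[Theorem 1.5.1.10]{Gr85}).

(b) There is an extension operator from $\Om$ to $\bbR^n$ that is bounded in both $H^1$ and $L^1$ \cite[Ch.~VI, Theorem 5]{St70}. Hence the Sobolev and Nash inequalities hold on $\Om$ in the form
\begin{equation}\label{2.2}
\|fw\|\leq C\|f\|_{L^q}\|w\|_{H^1}\quad(q>n),\qquad
\|w\|^{2+4/n}\leq C\|w\|_{H^1}^2\|w\|_{L^1}^{4/n}.
\end{equation}

(c) The Dirichlet and Neumann heat semigroups do not increase the $L^1$-norm \cite[Sects.~1.3, 1.4]{Da89}.

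(d) If $H$ is the operator of a densely defined closed sectorial form with domain $\cV$, and $z\notin\si(H)$, then the form of $H-z$ defines an isomorphism of $\cV$ onto $\cV^*$. (Use the Lax--Milgram lemma for very negative $z$, then the resolvent identity.) We denote its inverse by $(H-z)^{-1}$ as well.

Let $\cF\subset H^1(\Om)^*$ be the space of measurable functions $F$ on $\Om$ such that $\|\phi F\|_{L^1}\leq C_F\|\phi\|_{H^1}$ for all $\phi\in H^1(\Om)$. It contains $L^2(\Om)$, and by (d) all our resolvents act on it. By \eqref{2.2}, multiplication by $f\in L^q(\Om)$, $q>n$, maps $L^2(\Om)$ into $\cF$, continuously for the norm of $H^1(\Om)^*$.

If $w\in H^1(\Om)$, $\Delta w\in\cF$, and $g\in L^2(\dOm)$, we write $\ga_Nw=g$ when Green's formula
\begin{equation}\label{2.3}
(\nabla\phi,\nabla w)+(\phi,\Delta w)=(\ga_D\phi,g),\qquad\phi\in H^1(\Om),
\end{equation}
holds. By (a) there is at most one such $g$. Thus, to say that $\ga_Nw$ exists is to say that the outward normal derivative of $w$ lies in $L^2(\dOm)$.

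\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1} and let $w\in\dom(H_0^D)$. Then $\ga_Nw$ exists and
\begin{equation}\label{2.4}
\|\ga_Nw\|^2\leq C\|w\|_{H^1}\|(H_0^D+1)w\|.
\end{equation}
\end{lemma}

\begin{proof}
For $\chi\in C_0^\infty(\bbR^n)$ one has $\|\nabla(\chi w)\|\leq C\|w\|_{H^1}$ and $\|\Delta(\chi w)\|\leq C\|(H_0^D+1)w\|$. Elements of $\dom(H_0^D)$ that vanish near $\dOm$ have Neumann trace zero. By a partition of unity near $\dOm$, it therefore suffices to prove existence of $\ga_Nw$ and the bound $\|\ga_Nw\|^2\leq C\|\nabla w\|\|\Delta w\|$ when
\[
\Om=\{(x',x_n)\,|\,x_n>\kappa(x')\},\qquad w\in H_0^1(\Om),\quad\Delta w\in L^2(\Om),
\]
with $\kappa$ Lipschitz.

Extend $w$ by zero and put $w_t(x)=w(x',x_n-t)$ for $t>0$. Then $w_t\in H_0^1(\Om)$, $\|\nabla w_t\|=\|\nabla w\|$, and $\|w-w_t\|\leq t\|\nabla w\|$. Since $w_t$ vanishes on the strip $\Sigma_t=\{0<x_n-\kappa(x')<t\}$,
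\begin{equation}\label{2.5}
\begin{split}
\int_{\Sigma_t}|\nabla w|^2\leq\|\nabla(w-w_t)\|^2
&=2\Re(\nabla(w-w_t),\nabla w)\\
&=-2\Re(w-w_t,\Delta w)\leq2t\|\nabla w\|\|\Delta w\|.
\end{split}
\end{equation}

Let $\ell(\phi)$ be the left-hand side of \eqref{2.3}; it vanishes for $\phi\in H_0^1(\Om)$. Take $\phi\in C_0^\infty(\bbR^n)$ and put $\eta_t=\max\{0,1-(x_n-\kappa(x'))/t\}$ on $\Om$. Then $(1-\eta_t)\phi\in H_0^1(\Om)$, so by dominated convergence
\[
\ell(\phi)=\ell(\eta_t\phi)=(\phi\nabla\eta_t,\nabla w)+o(1),\qquad t\downarrow0.
\]
Now $|\nabla\eta_t|\leq C/t$ on $\Sigma_t$, and $\nabla\eta_t=0$ a.e.\ elsewhere. The Cauchy--Schwarz inequality and \eqref{2.5} give
\[
|\ell(\phi)|^2\leq C\|\nabla w\|\|\Delta w\|\,\lim_{t\downarrow0}\frac1t\int_{\Sigma_t}|\phi|^2
\leq C\|\nabla w\|\|\Delta w\|\,\|\ga_D\phi\|^2.
\]
The Riesz representation theorem and the density of these $\phi$ in $H^1(\Om)$ finish the proof.
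\end{proof}

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}, let $H_0$ be $H_0^D$ or $H_0^N$, and put $L=H_0+1$. Then for $t>0$ and $f\in L^q(\Om)$, $2\leq q<\infty$,
\begin{gather}
\|\ga_De^{-tL}\|\leq Ct^{-1/4},\qquad
\|\ga_Ne^{-tL}\|\leq Ct^{-3/4},\label{2.6}\\
\|fe^{-tL}\|_{\cB_q}\leq Ct^{-n/(2q)}\|f\|_{L^q}.\label{2.7}
\end{gather}
\end{lemma}

\begin{proof}
By the spectral theorem, $w=e^{-tL}h$ satisfies $\|w\|\leq\|h\|$, $\|w\|_{H^1}\leq t^{-1/2}\|h\|$, and $\|Lw\|\leq t^{-1}\|h\|$. So \eqref{2.6} follows from \eqref{2.1} and \eqref{2.4}. (In the Neumann case $\ga_Nw=0$.)

Let $h\in L^1(\Om)\cap L^2(\Om)$ with $\|h\|_{L^1}=1$, and put $y(t)=\|e^{-tL}h\|^2$. By (c) and \eqref{2.2},
\[
-y'=2\|e^{-tL}h\|_{H^1}^2\geq cy^{1+2/n},
\]
so $y(t)\leq Ct^{-n/2}$. By duality, $\|e^{-tL}h\|_{L^\infty}\leq Ct^{-n/4}\|h\|$ for all $h\in L^2(\Om)$.

Now let $h_1,\dots,h_m$ be orthonormal and $w_j=e^{-tL}h_j$. Apply the last bound to $\sum_ja_jh_j$, with $a$ in a countable dense subset of the unit sphere of $\bbC^m$. This gives $\sum_j|w_j|^2\leq Ct^{-n/2}$ a.e. Each measure $|w_j|^2dx$ has mass at most one, so H\"older's inequality yields
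\begin{equation}\label{2.8}
\sum_j\|fe^{-tL}h_j\|^q\leq\sum_j\int_\Om|f|^q|w_j|^2\leq Ct^{-n/2}\|f\|_{L^q}^q.
\end{equation}
Thus $fe^{-tL}$ is bounded and maps orthonormal sequences to null sequences, so it is compact. Choosing its singular vectors for the $h_j$ gives \eqref{2.7}.
\end{proof}

\begin{lemma}\label{l2.4}
Assume Hypothesis \ref{h2.1}. Let $H_0$ be $H_0^D$ or $H_0^N$, let $R_0=(H_0-z)^{-1}$ with $z\notin\si(H_0)$, and let $f\in L^q(\Om)$, $2\leq q<\infty$. The following products are everywhere defined on the respective $L^2$-spaces and have the stated properties.

$(i)$ If $q>n$ and $f_1\in L^{q_1}(\Om)$, where $2\leq q_1<\infty$ and $1/r=1/q_1+1/q<2/n$, then $\|f_1R_0f\|_{\cB_r}\leq C\|f_1\|_{L^{q_1}}\|f\|_{L^q}$, with $C$ independent of $f_1,f$.

$(ii)$ If $q>2n$, then $\ga_NR_0f\in\cB_q$.

$(iii)$ If $q>2n/3$, then $\ol f\,[\ga_DR_0]^*\in\cB_q$.
\end{lemma}

\begin{proof}
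In the three cases let $G=f_1,\ \ga_N,\ \ga_D$ and $a=n/(2q_1),\ 3/4,\ 1/4$, respectively. In each case the assumptions give $a+n/(2q)<1$. Put $Q_t=3LR_0e^{-tL}$, so that $\|Q_t\|\leq Ce^{-t}$, and consider
\begin{equation}\label{2.9}
J=\int_0^\infty\big(Ge^{-tL}\big)\,Q_t\,\big(\ol fe^{-tL}\big)^*\,dt.
\end{equation}
The integrand is continuous for $t>0$ with values in $\cB_r$ in case $(i)$, and in $\cB_q$ otherwise. By Lemma \ref{l2.3} and H\"older's inequality for Schatten norms, its norm is at most $Ct^{-a-n/(2q)}e^{-t}$. So $J$ belongs to the same class, and in case $(i)$ it obeys the asserted bound.

To identify $J$, note that $GR_0$ is closed in the following sense. If $F_j,F\in\cF$, $F_j\to F$ in $H^1(\Om)^*$, and $GR_0F_j\to g$ in $L^2$, then $GR_0F=g$. Indeed, $w_j=R_0F_j$ tends to $w=R_0F$ in $H^1(\Om)$, and $\Delta w_j=-F_j-zw_j$ tends to $\Delta w$ in $H^1(\Om)^*$. For $G=f_1$ pass to an a.e.\ convergent subsequence, for $G=\ga_N$ pass to the limit in \eqref{2.3}, and for $G=\ga_D$ use continuity.

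If $h$ and $fh$ lie in $L^2(\Om)$, then $(\ol fe^{-tL})^*h=e^{-tL}fh$. Since $Ge^{-\eps L}$ is bounded for $\eps>0$,
\[
Jh=\lim_{\eps\downarrow0}G\int_\eps^\infty3Le^{-3tL}R_0fh\,dt
=\lim_{\eps\downarrow0}GR_0e^{-3\eps L}fh=GR_0fh
\]
by closedness. Such $h$ are dense. In cases $(i)$ and $(ii)$ we have $q>n$, so closedness extends the identity to all $h\in L^2(\Om)$. In case $(iii)$ the operator $\ga_DR_0$ is bounded on $L^2(\Om)$, and taking adjoints gives $J^*=\ol f\,[\ga_DR_0]^*$.
\end{proof}

We now add the potential.

\begin{hypothesis}\label{h2.5}
In addition to Hypothesis \ref{h2.1}, $V$ is a complex-valued function in $L^p(\Om)$, where $4/3<p<\infty$ if $n=2$, and $n/2<p<\infty$ if $n\geq3$.
\end{hypothesis}

The factors $u,v$ in \eqref{1.1} lie in $L^{2p}(\Om)$, and $2p>n$. Hence $V$ maps $H^1(\Om)$ into $\cF$. Splitting $v$ into a bounded part and a part of small $L^{2p}$-norm, we see from \eqref{2.2} that $\|vw\|\leq\eps\|w\|_{H^1}+C_\eps\|w\|$ for every $\eps>0$. The form $(\nabla\phi,\nabla w)+(\phi,Vw)$ on $H_0^1(\Om)$ is therefore closed and sectorial, and $H^D$ is its operator.

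Following \cite{GMZ07}, we also use a second factorization. Put
\begin{equation}\label{2.10}
(p_1,p_2)=(3p/2,\,3p)\ \text{ if } n=2,\qquad(p_1,p_2)=(4p/3,\,4p)\ \text{ if } n\geq3,
\end{equation}
and
\begin{equation}\label{2.11}
V=\wti u\,\wti v,\qquad\wti u=e^{i\arg V}|V|^{p/p_1}\in L^{p_1}(\Om),\quad\wti v=|V|^{p/p_2}\in L^{p_2}(\Om).
\end{equation}
Then $p_1>\max\{2,2n/3\}$, $p_2>2n$, and $1/p_1+1/p_2=1/p<2/n$. For $z\notin\si(H_0^D)\cup\si(H_0^N)$ and $R_0\in\{R_0^D,R_0^N\}$, Lemma \ref{l2.4} (with $\ol z$ in part $(iii)$) thus gives
\begin{equation}\label{2.12}
uR_0v,\ \wti uR_0\wti v\in\cB_p,\qquad\ga_NR_0^D\wti v\in\cB_{p_2},\qquad\wti uP\in\cB_{p_1}.
\end{equation}

\section{Weak Boundary Value Problems and Dirichlet-to-Neumann Maps}\label{s3}

From now on we assume Hypothesis \ref{h2.5} and fix $z\notin\si(H^D)\cup\si(H_0^D)\cup\si(H_0^N)$. In this section we express both sides of the Jost--Pais formula through the same three operators.

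Let $F\in\cF$ and $g\in L^2(\dOm)$. By (d), $R_0^DF$ and $R^DF$ are the unique solutions in $H_0^1(\Om)$ of $(-\Delta-z)w=F$ and $(-\Delta+V-z)w=F$, respectively. By \eqref{2.3}, the Neumann problem
\begin{equation}\label{3.1}
(-\Delta-z)w=F,\qquad\ga_Nw=g,\qquad w\in H^1(\Om),
\end{equation}
is equivalent to
\[
(\nabla\phi,\nabla w)-z(\phi,w)=(\phi,F)+(\ga_D\phi,g),\qquad\phi\in H^1(\Om),
\]
so by (d) it has exactly one solution. For $F=0$, the choice $\phi=(H_0^N-\ol z)^{-1}h$ gives $(h,w)=(h,Pg)$ for all $h\in L^2(\Om)$. Hence the solution of \eqref{3.1} is
\begin{equation}\label{3.2}
w=R_0^NF+Pg.
\end{equation}

The Dirichlet-to-Neumann map is the operator in $L^2(\dOm)$ given by
\begin{equation}\label{3.3}
M^D(z)\colon\ga_D\psi\mapsto-\ga_N\psi,
\end{equation}
where $\psi$ runs through the solutions in $H^1(\Om)$ of $(-\Delta+V-z)\psi=0$ for which $\ga_N\psi$ exists. It is well defined, because $\ga_D\psi=0$ forces $\psi=0$. The map $M_0^D(z)$ is the case $V=0$. There the admissible $\psi$ are exactly the functions $Pg$, by \eqref{3.2}. So $M_0^D(z)$ maps its domain bijectively onto $L^2(\dOm)$, and
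\begin{equation}\label{3.4}
M_0^D(z)^{-1}=-\ga_DP.
\end{equation}

\begin{lemma}\label{l3.1}
The operators
\begin{equation}\label{3.5}
B=-\wti uR_0^D\wti v,\qquad X=\wti uP,\qquad Y=\ga_NR^D\wti v
\end{equation}
are everywhere defined and belong to $\cB_p$, $\cB_{p_1}$, and $\cB_{p_2}$, respectively. Moreover, $I-B$ is invertible, and
\begin{align}
I+\wti uR_0^N\wti v&=(I-XY)(I-B)\quad\text{on } L^2(\Om),\label{3.6}\\
M^D(z)M_0^D(z)^{-1}&=I-YX\quad\text{on } L^2(\dOm).\label{3.7}
\end{align}
\end{lemma}

\begin{proof}
For $B$ and $X$ see \eqref{2.12}. Let $h\in L^2(\Om)$ and $w=R_0^D\wti vh$. Then $\wti uw=-Bh$, and $(-\Delta+V-z)w=\wti vh+Vw=\wti v(I-B)h$. In other words,
\begin{equation}\label{3.8}
R_0^D\wti v=R^D\wti v\,(I-B).
\end{equation}
If $(I-B)h=0$, this gives $w=0$ and so $h=Bh=0$. Since $B$ is compact, $I-B$ is invertible. By \eqref{3.8} and \eqref{2.12},
\begin{equation}\label{3.9}
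Y=\ga_NR_0^D\wti v\,(I-B)^{-1}\in\cB_{p_2}.
\end{equation}

For any $h$, the function $w$ solves \eqref{3.1} with $F=\wti vh$ and $g=Y(I-B)h$. Multiplying \eqref{3.2} by $\wti u$ gives $-B=\wti uR_0^N\wti v+XY(I-B)$, which is \eqref{3.6}.

Finally, let $g\in L^2(\dOm)$ and $\psi=Pg-R^D\wti vXg$. Since $\wti vXg=VPg$, we have $(-\Delta+V-z)\psi=0$. Its traces are $\ga_D\psi=\ga_DPg=-M_0^D(z)^{-1}g$ and $\ga_N\psi=g-YXg$. By \eqref{3.3}, this is \eqref{3.7}.
\end{proof}

\section{The Multi-Dimensional Formula of Jost--Pais Type}\label{s4}

It remains to take determinants in Lemma \ref{l3.1}. Recall from \cite[Ch.~9]{Si05} that for $K\in\cB_k$,
\begin{equation}\label{4.1}
{\det}_k(I-K)=\prod_\lambda\bigg[(1-\lambda)\exp\bigg(\sum_{j=1}^{k-1}\frac{\lambda^j}{j}\bigg)\bigg],
\end{equation}
where $\lambda$ runs through the nonzero eigenvalues of $K$ with algebraic multiplicity. This function is continuous on $\cB_k$ and vanishes only if $I-K$ is not invertible. For bounded operators $K_1,K_2$ acting in opposite directions between two Hilbert spaces, $K_1K_2$ and $K_2K_1$ have the same nonzero eigenvalues and algebraic multiplicities (see \cite{De78}). With Lidskii's theorem this gives
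\begin{equation}\label{4.2}
{\det}_k(I-K_1K_2)={\det}_k(I-K_2K_1),\qquad\tr(K_1K_2)=\tr(K_2K_1),
\end{equation}
provided that both products lie in $\cB_k$, respectively in $\cB_1$.

Expand the noncommutative polynomial
\begin{equation}\label{4.3}
S_k(A,B)=\sum_{j=1}^{k-1}\frac1j\big((A+B-AB)^j-A^j-B^j\big),
\end{equation}
and let $T_k(A,B)$ be the sum of its terms of degree at least $k$. For example, $T_2(A,B)=-AB$. The next lemma is \cite[Lemma 4.1]{GMZ07}; see also \cite{BCG21}. We reproduce the analytic proof of \cite{KL22}.

\begin{lemma}\label{l4.1}
For any two operators $A,B\in\cB_k$ in a Hilbert space,
\begin{equation}\label{4.4}
{\det}_k\big((I-A)(I-B)\big)={\det}_k(I-A)\,{\det}_k(I-B)\,e^{\tr T_k(A,B)}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous on $\cB_k\times\cB_k$, so we may assume that $A$ and $B$ have finite rank. By \eqref{4.1} and the multiplicativity of the ordinary determinant,
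\[
{\det}_k\big((I-tA)(I-tB)\big)={\det}_k(I-tA)\,{\det}_k(I-tB)\,e^{\tr S_k(tA,tB)}.
\]
Each factor in \eqref{4.1} is $1+O(\lambda^k)$, so all three determinants are $1+O(t^k)$ as $t\to0$. The polynomial $\tr S_k(tA,tB)$ vanishes at $t=0$ and is therefore $O(t^k)$. Hence it equals $\tr T_k(tA,tB)$. Now put $t=1$.
\end{proof}

We apply this with $B,X,Y$ from \eqref{3.5} and $A=XY\in\cB_p$. Since $S_k(0,B)=0$, every monomial of $T_k(A,B)$ contains the letter $A$. Single out one occurrence in each monomial and move its two factors to the outside by a cyclic permutation:
\begin{equation}\label{4.5}
T_k(A,B)=\sum_ic_i\,W_i\,A\,W_i',\qquad T_k(z):=\sum_ic_i\,Y\,W_i'\,W_i\,X.
\end{equation}
Here $W_i,W_i'$ are possibly empty words in $A$ and $B$.

\begin{theorem}\label{t4.2}
Under the assumptions of Theorem \ref{t1.1}, $T_k(z)$ is of trace class in $L^2(\dOm)$, $T_2(z)$ is given by \eqref{1.7}, and
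\begin{equation}\label{4.6}
\frac{\det_k(I+uR_0^Nv)}{\det_k(I+uR_0^Dv)}={\det}_k(I-YX)\,e^{\tr T_k(z)}.
\end{equation}
\end{theorem}

\begin{proof}
First, both factorizations of $V$ give the same determinants:
\begin{equation}\label{4.7}
{\det}_k(I+uR_0v)={\det}_k(I+\wti uR_0\wti v),\qquad R_0\in\{R_0^D,R_0^N\}.
\end{equation}
To see this, let $\chi_m$ be the indicator function of $\{1/m\leq|V|\leq m\}$. Let $\rho_m$ equal $|V|^{p/p_1-1/2}$ on this set and $1$ elsewhere. Then $\rho_m$ and $\rho_m^{-1}$ are bounded, and
\[
(\chi_m\wti u)R_0(\chi_m\wti v)=\rho_m\,(\chi_mu)R_0(\chi_mv)\,\rho_m^{-1}.
\]
So \eqref{4.7} holds for the truncated factors. By Lemma \ref{l2.4}\,$(i)$ and dominated convergence, the truncated operators converge in $\cB_p\subset\cB_k$ to the untruncated ones as $m\to\infty$. This proves \eqref{4.7}.

In particular, the denominator in \eqref{4.6} equals $\det_k(I-B)$, which is nonzero by Lemma \ref{l3.1}. By \eqref{4.7}, \eqref{3.6}, and \eqref{4.4}, the quotient equals
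\[
{\det}_k(I-XY)\,e^{\tr T_k(A,B)}.
\]
Each term of $T_k(z)$ is a product of $Y\in\cB_{p_2}$, $X\in\cB_{p_1}$, and at least $k-1$ operators in $\cB_p$. As $1/p_1+1/p_2+(k-1)/p=k/p\geq1$, it is of trace class. Now \eqref{4.2} gives $\tr T_k(A,B)=\tr T_k(z)$ and $\det_k(I-XY)=\det_k(I-YX)$, which proves \eqref{4.6}.

Lastly, \eqref{3.8} gives $-B(I-B)^{-1}=\wti uR^D\wti v$. With \eqref{3.9} we obtain
\[
T_2(z)=-YBX=\ga_NR_0^D\wti v\,\big(\wti uR^D\wti v\big)\,\wti uP=\ga_NR_0^DVR^DVP.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
We have $YX=\ga_NR^DVP$, and this operator lies in $\cB_p$ because $1/p_1+1/p_2=1/p$. The assertions now follow from \eqref{2.12}, \eqref{3.7}, and Theorem \ref{t4.2}.
\end{proof}

\appendix
\section{Comparison of Definitions}\label{sA}

We check that, on the domains considered in \cite{GMZ07}, the operators in Theorem \ref{t1.1} are the ones defined there. Nothing in this appendix was used above.

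\emph{Domains and Laplacians.} All sets admitted by \cite[Hypothesis 2.1]{GMZ07} satisfy our Hypothesis \ref{h2.1}. (For $n\geq2$, a convex open set with compact, nonempty boundary is bounded, hence Lipschitz.) The Laplacians of \cite{GMZ07} are those defined by forms. Their domains are described there as subspaces of $H^2(\Om)$, on which the classical normal derivative satisfies \eqref{2.3} and so agrees with our $\ga_N$.

\emph{The operator $H^D$.} The derivation of \eqref{3.8} and of the invertibility of $I-B$ works equally for $u,v$. It gives $R^Dv=R_0^Dv\,(I+uR_0^Dv)^{-1}$. Inserting this into $R^D=R_0^D-R^DVR_0^D$ yields
\[
R^D=R_0^D-R_0^Dv\,(I+uR_0^Dv)^{-1}uR_0^D.
\]
This is Kato's formula, by which $H^D$ is defined in \cite[(B.5)]{GMZ07}.

\emph{Closures.} Our operators $uR_0v$, $\wti uR_0\wti v$, and $\ga_NR_0^D\wti v$ are bounded and extend the corresponding densely defined products in \cite{GMZ07}. So they are the closures of those products. By the last step in the proof of Lemma \ref{l2.4}, $X$ is the adjoint of the closure of $\ga_D(H_0^N-\ol z)^{-1}\ol{\wti u}$. The closures that involve $H^D$ are evaluated in the proof of \cite[Theorem 4.2]{GMZ07} from these operators, by means of $V=\wti v\wti u$ and \eqref{3.8}. Consequently, the operators $A_0(z)$, $B_0(z)$ of that theorem are our $A$, $B$, its boundary operator is $YX$, and its $T_k(z)$ is \eqref{4.5}.

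\emph{Dirichlet-to-Neumann maps.} In \cite{GMZ07} these maps are defined on $H^1(\dOm)$. This space is the domain of our $M_0^D(z)$, by a classical theorem of Ne\v{c}as (\cite[Ch.~5]{Ne67}, \cite[Theorem 4.24]{Mc00}): on a bounded Lipschitz domain, a function $w\in H^1(\Om)$ with $\Delta w\in L^2(\Om)$ has its normal derivative in $L^2(\dOm)$ if and only if $\ga_Dw\in H^1(\dOm)$. For unbounded $\Om$, first multiply $w$ by a cutoff function equal to $1$ near $\dOm$.

On this domain both versions of $M_0^D(z)$ are given by \eqref{3.3} with $V=0$. The perturbed map is introduced in the proof of \cite[Lemma 3.4]{GMZ07} as
\[
f\mapsto M_0^D(z)f+\ga_NR_0^D\wti v\,(I-B)^{-1}\wti u\psi_0,
\]
where $\psi_0$ solves $(-\Delta-z)\psi_0=0$, $\ga_D\psi_0=f$. Writing $\psi_0=Pg$, the right-hand side becomes $-g+YXg$. This is the value of $M^D(z)f$ found in the proof of Lemma \ref{l3.1}.

\end{document}
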